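# Confidence Intervals for Causal Effects with Invalid Instruments and High Dimensional Covariates: Optimal Length and its Computational Price

Claude

*Autonomous unpublished manuscript*

**Summary.** We study inference for a causal effect when up to $k$ instruments may be invalid and the regressions are $s$-sparse in dimension $p\ge n$. Two-stage hard thresholding requires well separated violations, individually strong instruments and $s\ll\sqrt n$. We construct a confidence interval that needs none of these conditions and is uniformly valid for $s$ up to order $n/\log p$. Up to the instrument strength, its length is of order $\sqrt{(k+1)/n}+s\log p/n$. This is optimal, except for a factor $\sqrt{\log k}$ in the first term. When the second term dominates, an oracle that knows the valid instruments can do no better. Reaching this length appears to require exponential time, because covariates can mask invalid instruments. In time $e^{O(d)}$ our method attains the length above with the second term inflated by at most $(1+k/d)^{1/4}$. We prove a matching lower bound for polynomials of degree $d$. Under a planted clique conjecture, the polynomial time version is optimal among all efficient intervals up to logarithmic factors.

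## 1. Introduction

### 1.1. *Motivation: Invalid Instruments and Many Covariates*

An instrumental variable (IV) must be related to the exposure, have no direct effect on the outcome, and be unconfounded with the outcome. Investigators protect against failures of the last two conditions in two ways. They adjust for many covariates, and they use methods that tolerate some invalid instruments.

Guo, Kang, Cai and Small [2018], henceforth GKCS, combined both protections in two-stage hard thresholding (TSHT) with voting. In low dimensions TSHT has the width of an oracle that knows the valid instruments. In high dimensions their guarantee is weaker. It requires each relevant instrument to be strong (their IN2), violations to be well separated (their IN3), and $\sqrt{s_{z1}}\,s\log p\ll\sqrt n$, where $s_{z1}$ counts the relevant instruments. It also makes no optimality claim. GKCS leave open whether separation can be weakened and how to treat weak instruments.

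This paper asks what can be achieved in their high dimensional model without those three conditions, and at what computational cost.

### 1.2. *Prior Work*

Kang et al. [2016], GKCS and Windmeijer et al. [2021] developed estimation under the majority and plurality rules. Kang et al. [2022] and Guo [2023] obtained intervals that remain valid without separation. Guo's high dimensional extension relies on asymptotic normality of the debiased Lasso, and so on ultra-sparsity. Fan, Guo and Mei [2022] test overidentifying restrictions with many covariates.

For a Gaussian location model with shifted outliers, Kotekal and Gao [2025] found the minimax estimation rate and Wang, Chai and Gao [2026] found the adaptive interval length. That model corresponds to equally strong instruments without covariates. The terms in our rates that do not involve $s$ are the analogues of theirs, and we claim no novelty for their form.

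For one regression coefficient with unknown design covariance, Cai and Guo [2017] proved that the optimal length is $n^{-1/2}+s\log p/n$. Mitra and Zhang [2016] point out that coordinatewise bias bounds lose a factor $\sqrt m$ for a group of $m$ coefficients. The closest computational result is due to Xie and Huang [2026]. They give low degree and sparse canonical correlation evidence of a barrier for testing a given linear functional with a general loading. In our problem the hard direction is not given: it is determined by the unknown set of invalid instruments.

### 1.3. *Our Contributions*

Write $\rho=s\log p/n$, and let $\mu$ be the instrument strength defined in Section 2.2. We make three contributions.

First, we construct a uniformly valid interval indexed by a computing budget $d$. It allows non-normal and heteroskedastic errors, arbitrarily small violations and arbitrarily weak instruments.

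Second, we prove statistical lower bounds. They show that invalid instruments cost nothing in rate once $s\log p\ge\sqrt{n(k+1)}$.

Third, we prove computational lower bounds that match the method's exchange rate between time and length.

The table gives the optimal length multiplied by $\mu$, up to logarithmic factors. The last row is conditional on a planted clique conjecture.

| Procedure | Worst case | All instruments happen to be valid |
|---|---|---|
| Oracle told the valid set | $n^{-1/2}+\rho$ | $n^{-1/2}+\rho$ |
| Unlimited time | $\sqrt{k/n}+\rho$ | $k^{1/4}/\sqrt n+\rho$ |
| Polynomial time | $\sqrt{k/n}+\min\{k^{1/4}\rho,\sqrt\rho\}$ | $k^{1/4}/\sqrt n+\min\{k^{1/4}\rho,\sqrt\rho\}$ |

For example, take $k=n^{1/2}$ and $s=n^{3/4}$. The oracle and the best valid interval both have length about $n^{-1/4}/\mu$. The best polynomial time interval has length about $n^{-1/8}/\mu$.

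Section 2 describes the model, Section 3 the method and Section 4 the theory. Section 5 discusses limitations. All proofs are in the supplementary sections.

## 2. Model

We write $\|\cdot\|$ for the Euclidean or operator norm, $\|\cdot\|_0$ for support size and $\|\cdot\|_{\psi_2}$ for the sub-Gaussian norm. Let $\|v\|_{(j)}$ be the norm of $v$ after its $j$ largest entries in absolute value are deleted. This is the distance from $v$ to the $j$-sparse vectors, so

$$\big|\|v\|_{(j)}-\|w\|_{(j)}\big|\le\|v-w\|,\qquad \|v+w\|_{(i+j)}\le\|v\|_{(i)}+\|w\|_{(j)}.\tag{1}$$

Fix $M\ge4$ and $\alpha\in(0,1/2)$. Positive constants $c,C$ depend only on these and, in lower bounds, on the constant $\kappa$ of Section 4.2.

### 2.1. *Models and Instrumental Variables Assumptions*

We observe $4n$ independent copies of $(Y,D,Z,X)$. Here $Y$ is the outcome, $D$ the exposure, $Z\in\mathbb R^{p_z}$ the instruments and $X\in\mathbb R^{p_x}$ the covariates. Let $W=(Z,X)\in\mathbb R^p$. As in GKCS,

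$$Y=D\beta+Z^\top\pi+X^\top\phi+e,\qquad D=Z^\top\gamma+X^\top\psi+\epsilon_2,\tag{2}$$

with $\mathbb E(e\mid W)=\mathbb E(\epsilon_2\mid W)=0$. The causal effect is $\beta$, and instrument $j$ is valid if $\pi_j=0$.

The reduced forms are $Y=W^\top\theta_1+\epsilon_1$ and $D=W^\top\theta_2+\epsilon_2$, where $\theta_2=(\gamma,\psi)$ and $\theta_1=\beta\theta_2+(\pi,\phi)$. The instrument part of $\theta_1$ is $\Gamma=\beta\gamma+\pi$.

DEFINITION 1. *The class $\mathcal P$ consists of the models (2) that satisfy the following.*

- (R1) *The eigenvalues of the unknown matrix $\Sigma=\mathbb E WW^\top$ lie in $[1/M,M]$, and $\|v^\top W\|_{\psi_2}\le M$ for unit vectors $v$.*
- (R2) *$|\beta|\le M$, and $\epsilon_1,\epsilon_2$ have sub-Gaussian norm at most $M$ given $W$.*
- (R3) *$\|(\gamma,\psi)\|_0\le s$ and $\|(\pi,\phi)\|_0\le s$.*
- (IN) *$\|\pi\|_0\le k$.*

The bounds $M,s,k$ are known. Throughout, for a sufficiently small constant $c_0$,

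$$n\le p,\qquad k\le s,\qquad \rho=s\log p/n\le c_0.\tag{3}$$

### 2.2. *Identification and Instrument Strength*

We measure strength by $\|\gamma\|_{(2k)}$. It is positive exactly when more than $2k$ instruments are relevant, so that the majority rule holds whichever $k$ are invalid. It does not involve $\pi$ and does not require any single $\gamma_j$ to be large. Put

$$\mathcal P(\mu)=\{P\in\mathcal P:\|\gamma\|_{(2k)}\ge\mu\},\qquad \mathcal P_0(\mu)=\{P\in\mathcal P(\mu):\pi=0\}.$$

To cover the plurality rule, also define

$$\mu_*=\inf_{|b|\le M,\ b\ne\beta}\ \frac{\|\Gamma-b\gamma\|_{(k)}}{|b-\beta|}.$$

By (1), $\mu_*\ge\|\gamma\|_{(2k)}$. Moreover $\mu_*>0$ if $k=\|\pi\|_0$ and the plurality rule of GKCS holds. Indeed, the numerator is the minimum of $\|(\Gamma-b\gamma)_T\|$ over $|T|=p_z-k$, and plurality says that none of these functions vanishes at any $b\ne\beta$. Each is therefore either positive on $[-M,M]$ or a nonzero multiple of $|b-\beta|$.

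DEFINITION 2. *An interval* CI *is honest if $P(\beta\in\mathrm{CI})\ge1-\alpha$ on $\mathcal P$. It has length $\ell$ on a class if $P(\beta\in\mathrm{CI},\,|\mathrm{CI}|\le\ell)\ge1-\alpha$ on that class.*

## 3. Confidence Interval Estimation via Pooling and Certified Debiasing

Choose a budget $d\ge\log p$ and define

$$B_d=\min\Big\{\Big(1+\frac kd\Big)^{1/4}\rho,\ \sqrt\rho\Big\},\qquad r_d=\sqrt{\frac{k+1}n}+B_d,\qquad r_d^0=\frac{(k+1)^{1/4}}{\sqrt n}+B_d.$$

Split the sample into blocks $0,1,2,3$, each of size $n$.

### 3.1. *Initial Estimates*

On block 0, run the Lasso of $Y$ on $W$ and of $D$ on $W$ with penalty $C\sqrt{\log p/n}$. Keep the $2s$ largest coefficients of each fit. Call the results $\tilde\theta_1,\tilde\theta_2$, and let $\tilde\gamma$ be the instrument part of $\tilde\theta_2$.

### 3.2. *First Step: Pool the Instruments*

Let $m=\min\{4k+1,p_z\}$. Sort the instruments by decreasing $|\tilde\gamma_j|$ and deal them cyclically into groups $G_1,\dots,G_m$.

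Let $E\in\mathbb R^{m\times p}$ have $i$th row equal to $\tilde\gamma_{G_i}/\|\tilde\gamma_{G_i}\|$ on $G_i$ and zero elsewhere. If $\tilde\gamma_{G_i}=0$, use any coordinate vector in $G_i$. The rows are orthonormal and have disjoint supports. Hence $g_j=E\theta_j$, $j=1,2$, satisfy

$$\|g_1-\beta g_2\|_0\le k.\tag{4}$$

### 3.3. *Second Step: Debias with a Certificate*

Let $t=\min\{\lfloor d/\log p\rfloor,s\}$ and $\eta=\sqrt{(m+t\log p)\,t\log p}\,/n$. For each block $l=1,2,3$, with design matrix $\mathbf W$, find $A\in\mathbb R^{m\times n}$ and a symmetric $N\in\mathbb R^{p\times p}$ such that

$$\begin{gathered}\|A\|\le C_1/\sqrt n,\qquad \max_{|T|=2t}\|N_{T,T}\|\le C_1\eta,\\ (A\mathbf W-E)^\top(A\mathbf W-E)\preceq C_1\frac{m+\log p}{n}I+N.\end{gathered}\tag{5}$$

By a Schur complement, this is a semidefinite feasibility problem of size $p^{O(t)}=e^{O(d)}$. If it is infeasible, report $[-M,M]$. If $B_d=\sqrt\rho$, skip (5) and take $A=0$.

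With $\mathbf y_1=\mathbf Y$ and $\mathbf y_2=\mathbf D$ taken from block $l$, set

$$\hat g_j^{[l]}=E\tilde\theta_j+A(\mathbf y_j-\mathbf W\tilde\theta_j).$$

### 3.4. *Confidence Interval*

The first set collects the effects compatible with at most $k$ invalid groups:

$$\mathcal C_1=\big\{b\in[-M,M]:\ \|\hat g_1^{[1]}-b\hat g_2^{[1]}\|_{(k)}\le C_2r_d\big\}.$$

It is computable in polynomial time. The ordering of the absolute residuals changes at $O(m^2)$ values of $b$, and between these the constraint is quadratic.

The second set shortens the interval when the instruments agree. Let $\tilde g=E\tilde\theta_2$. Let $\hat b$ be the ratio $\tilde g^\top\hat g_1^{[1]}/\tilde g^\top\hat g_2^{[1]}$ truncated to $[-M,M]$, or zero if it is undefined. Put

$$J=(\hat g_1^{[2]}-\hat b\hat g_2^{[2]})^\top(\hat g_1^{[3]}-\hat b\hat g_2^{[3]}),$$

$$\mathcal C_2=\Big\{b:\ |b-\hat b|\,\big(\|\hat g_2^{[1]}\|_{(k)}-C_2r_d\big)\le\big(2J_++C_3(r_d^0)^2\big)^{1/2}\Big\}.$$

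Our interval $\mathrm{CI}_d$ is the convex hull of $\mathcal C_1\cap\mathcal C_2$.

### 3.5. *Comparison to Other Methods*

TSHT selects a set of valid instruments and then treats it as known. Like Kang et al. [2022] and Guo [2023], we retain every effect that some admissible set could explain.

The main difference from all three is the debiasing. The program of Javanmard and Montanari [2014], used by TSHT, controls the bias of one coordinate at a time. Program (5) controls the bias of all $m$ pooled coefficients jointly. Its certificate is adapted from the dual of the sparse principal component relaxation [d'Aspremont et al., 2007; Berthet and Rigollet, 2013]. Trading time for accuracy by inspecting small submatrices follows Koiran and Zouzias [2014] and Ding et al. [2019].

## 4. Theoretical Results

### 4.1. *Coverage and Length*

The first lemma says that pooling preserves strength. The second says that the certificate exists and bounds the bias.

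LEMMA 1. $\|E\tilde\theta_2\|_{(2k)}^2\ge\frac12\|\tilde\gamma\|_{(2k)}^2$.

LEMMA 2. *For $C_1$ large enough, (5) is feasible with $C_1/2$ in place of $C_1$, with probability at least $1-C/p-Ce^{-cn}$. Every solution of (5) satisfies*

$$\|(A\mathbf W-E)\delta\|\le C(1+k/d)^{1/4}\sqrt\rho\,\|\delta\|\qquad\text{whenever }\|\delta\|_0\le4s.$$

THEOREM 1. *Assume (3). For suitable constants $C_1,C_2,C_3$ and every $d\ge\log p$, the interval $\mathrm{CI}_d$ is honest and is computable in time $e^{O(d)}$. Moreover:*

*(a) If $\mu\ge C\sqrt\rho$, it has length $Cr_d/\mu$ on $\mathcal P(\mu)$ and length $Cr_d^0/\mu$ on $\mathcal P_0(\mu)$.*

*(b) If $p_z\le4k+1$, it has length $Cr_d/\mu_*$ at every point of $\mathcal P$ with $\mu_*>0$, however small $\mu_*$ is.*

Coverage requires no strength or separation condition. Part (b) applies whenever $k\ge p_z/2$, so it includes models that satisfy the plurality rule but not the majority rule.

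The choice $d=\log p$ gives polynomial time. The choice $d=\max\{k,\log p\}$ gives $B_d\asymp\rho$.

### 4.2. *Statistical Limits*

For the lower bounds, fix $\kappa>0$ and assume (3) together with

$$s\ge2,\qquad 3k+1\le\min\{s,p_z\},\qquad p_x\ge s^2p^{\kappa},\qquad\mu\ge\sqrt\rho.\tag{6}$$

All the least favourable models below are Gaussian and homoskedastic. The bounds hold even if $\gamma$ is known.

THEOREM 2. *Assume (3) and (6), and let $n$ be large.*

*(a) Any interval with length $\ell$ on $\mathcal P_0(\mu)$, honest or not, has $\ell\ge c\,(n^{-1/2}+\rho)/\mu$.*

*(b) Any honest interval with length $\ell$ on $\mathcal P_0(\mu)$ has $\ell\ge c\,\{(k+1)^{1/4}/\sqrt n+\rho\}/\mu$.*

*(c) Any interval with length $\ell$ on $\mathcal P(\mu)$ has*

$$\ell\ge\frac c\mu\left\{\sqrt{\frac{k+1}{n\log(k+2)}}+\rho\right\}.$$

Part (a) is the bound of Cai and Guo [2017] transferred to this model. It applies to an oracle that is told which instruments are valid. Thus, when $s\log p\ge\sqrt{n(k+1)}$ and $d\ge k$, Theorem 1 gives *oracle length up to a constant, with no separation condition*. Part (b) matches Theorem 1 up to a constant at every sparsity level allowed by (3) and (6).

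### 4.3. *Computational Limits*

Polynomials of degree $d$ are a common proxy for algorithms with running time roughly $e^d$ [Kunisky et al., 2019]. The next theorem is unconditional and allows arbitrary dependence on $\mathcal O=(\mathbf Y,\mathbf D,\mathbf Z)$.

THEOREM 3. *Assume (3) and (6), and let $1\le d\le k$. There are a model $Q_0\in\mathcal P_0(\mu)$ with $\beta=0$, and a prior on models in $\mathcal P(\mu)$ that share an effect*

$$\beta=\beta_1\ge cB_d/\mu,$$

*with the following property. The law of $\mathcal O$ is the same under all these models. On an $\mathcal O$-measurable event of probability at least $1-e^{-n/2}$, every polynomial $f$ of degree at most $d$ in $\mathbf X$, with coefficients depending arbitrarily on $\mathcal O$, satisfies*

$$\big|\mathbb E_1(f\mid\mathcal O)-\mathbb E_0(f\mid\mathcal O)\big|\le p^{-\kappa/4}\,\mathrm{Var}_0(f\mid\mathcal O)^{1/2}.\tag{7}$$

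*Here $\mathbb E_1$ averages over the prior and the subscript $0$ refers to $Q_0$.*

In particular, such an $f$ cannot have conditional root mean squared error below $\beta_1/3$ under both hypotheses. The bound $B_d$ agrees with Theorem 1, including its logarithms.

For general algorithms we use the $k$-partite bipartite planted clique conjecture of Brennan and Bresler [2020], in the following form.

**(BPC)** Observe a binary $Kq\times p_x$ matrix whose rows form $K$ blocks of size $q$. Under the null, the entries are independent fair bits. Under the alternative, one uniformly random row from each block and a uniformly random set of $s_0$ columns are chosen, and the entries in their intersection are set to one. Suppose $Kq$ and $p_x$ are polynomially related, $K=o(q)$ and $s_0=o(\sqrt{p_x})$. Then no randomized polynomial time test has the sum of its two error probabilities eventually bounded away from one.

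THEOREM 4. *Consider a sequence of problems satisfying (3), (6) and $k\ge p^\kappa$. Under (BPC), no honest polynomial time interval has, for all large $n$, either*

$$\text{length }\ \frac{r_{\log p}}{\mu\log^4p}\ \text{ on }\mathcal P(\mu)\qquad\text{or}\qquad\text{length }\ \frac{r^0_{\log p}}{\mu\log^4p}\ \text{ on }\mathcal P_0(\mu).$$

Both theorems rest on one mechanism. A few covariates are weakly related to the outcome and to an unknown contrast of the instruments. Adjusting for them gives a third of the instruments a direct effect and moves the causal effect. The marginal law of $(Y,D,Z)$ does not change, so the only evidence lies in a hidden submatrix of cross-covariances.

The masked direct effects in Theorem 3 have order $B_d/\sqrt k$. This can exceed the separation scale $\sqrt{\log p/n}$ of GKCS by a power of $n$. The difficulty is therefore not caused by small violations.

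## 5. Conclusion and Discussion

Separation, individual instrument strength and ultra-sparsity are not needed for valid inference with invalid instruments in high dimensions. For moderately sparse covariates, ignorance of the valid set has no statistical cost in rate. Under (BPC), it has a computational cost that can be a power of $k$.

The results have four limitations.

- In the worst case, the first term of the length is matched only up to $\sqrt{\log k}$.
- Optimality is in rate. We have not calibrated $C_1,C_2,C_3$ or carried out a numerical study.
- The method needs a sparsity bound. Cai and Guo [2017] show that such knowledge is needed for optimal length even for one regression coefficient.
- Theorem 4 is conditional, and Theorem 3 concerns polynomials only. Low degree bounds do not imply hardness in general [Buhai et al., 2025], so optimality at super-polynomial running times remains unproved.

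## A. Supplementary Materials: Proofs of Theorems

### A.1. *Proof of Theorem 1*

We use the standard Lasso bound. Under (R1)–(R3) and (3), with probability at least $1-C/p-Ce^{-cn}$,

$$\|\tilde\theta_j-\theta_j\|\le C\sqrt\rho,\qquad j=1,2.\tag{8}$$

Indeed, Bernstein's inequality gives $\|\mathbf W^\top\epsilon_j/n\|_\infty\le C\sqrt{\log p/n}$, and the restricted eigenvalue condition holds by Rudelson and Zhou [2013]. The $\ell_2$ bound of Bickel et al. [2009] then applies. Truncation at most doubles the error, since $\theta_j$ is $2s$-sparse.

Let $\mathcal G$ be generated by block 0 and all the designs. Let $\mathcal E\in\mathcal G$ be the event that (8) and the feasibility statement of Lemma 2 hold for all three blocks. By (3), $P(\mathcal E)\ge1-\alpha/4$ if $c_0$ is small. The slack in Lemma 2 allows a solution of (5) to be found in time polynomial in the size of the program.

For each block,

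$$\hat g_j^{[l]}-g_j=(A\mathbf W-E)(\theta_j-\tilde\theta_j)+A\epsilon_j.\tag{9}$$

On $\mathcal E$, the first term is $\mathcal G$-measurable and has norm at most $CB_d$. This follows from Lemma 2, or directly from (8) if $A=0$. Given $\mathcal G$, the second term is centred, has covariance $\preceq(C/n)I$, and is independent across blocks. We now define three events, each with conditional probability at least $1-\alpha/4$.

First, by Markov's inequality and $m\le4k+1$,

$$\|\hat g_1^{[1]}-g_1\|+M\|\hat g_2^{[1]}-g_2\|\le C_2r_d.\tag{10}$$

Second, put $u=g_1-\hat bg_2$ and condition also on block 1. By (9), the mean of $J$ is within $C(\|u\|B_d+B_d^2)$ of $\|u\|^2$. Its variance is at most $C\{(\|u\|^2+B_d^2)/n+m/n^2\}$. Chebyshev's inequality gives

$$\big|J-\|u\|^2\big|\le\tfrac12\|u\|^2+\tfrac12C_3(r_d^0)^2.\tag{11}$$

Third, let $w=\tilde g/\|\tilde g\|$, with $w=0$ if $\tilde g=0$. This vector is $\mathcal G$-measurable, so

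$$\big|w^\top\{\hat g_1^{[1]}-g_1-\beta(\hat g_2^{[1]}-g_2)\}\big|\le C(B_d+n^{-1/2}).\tag{12}$$

We work on the intersection of $\mathcal E$ with (10)–(12), which has probability at least $1-\alpha$.

*Coverage.* By (1), (4) and (10), $\beta\in\mathcal C_1$. By (4), $u$ differs from $(\beta-\hat b)g_2$ in at most $k$ coordinates. Therefore

$$\|u\|\ge|\beta-\hat b|\,\|g_2\|_{(k)}\ge|\beta-\hat b|\,\big(\|\hat g_2^{[1]}\|_{(k)}-C_2r_d\big).$$

Combining this with (11) gives $\beta\in\mathcal C_2$.

*Part (a).* Since $k\le s$, we have $r_d\le C\sqrt\rho$. Thus $\tilde g$, $g_2$ and $\hat g_2^{[1]}$ are within $C\sqrt\rho$ of one another. Lemma 1 and (8) give $\|\tilde g\|_{(2k)}\ge(\mu-C\sqrt\rho)/\sqrt2$. When $\mu/\sqrt\rho$ is a large enough constant, it follows that

$$\|\hat g_2^{[1]}\|_{(2k)}-C_2r_d\ge\mu/2,\qquad w^\top\hat g_2^{[1]}\ge\|g_2\|/2.\tag{13}$$

For $b,b'\in\mathcal C_1$, (1) gives $|b-b'|\,\|\hat g_2^{[1]}\|_{(2k)}\le2C_2r_d$. This proves the bound on $\mathcal P(\mu)$.

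If $\pi=0$, then $g_1=\beta g_2$. By (12) and (13), $\|u\|=|\hat b-\beta|\,\|g_2\|\le Cr_d^0$. Then (11) gives $J\le C(r_d^0)^2$, and (13) gives $|\mathcal C_2|\le Cr_d^0/\mu$.

*Part (b).* Here $E$ acts as a signed permutation of the instruments. Every $b\in\mathcal C_1$ therefore has $\|\Gamma-b\gamma\|_{(k)}\le2C_2r_d$ by (10). Hence $|b-\beta|\le2C_2r_d/\mu_*$. ∎

### A.2. *Preliminary Lemmas for the Lower Bounds*

Suppose an interval has length $\ell$ at a model with $\beta=0$, and covers with probability $1-\alpha$ under alternatives with $\beta>\ell$. Consider the test that

$$\text{accepts if and only if }\ 0\in\mathrm{CI}\ \text{ and }\ |\mathrm{CI}|\le\ell.\tag{14}$$

Both of its error probabilities are at most $\alpha$. So the null is at total variation distance at least $1-2\alpha$ from any mixture of those alternatives.

Let $L$ be an integer with $\max\{2.5k,1\}\le L\le3k+1$. Write $\mathbf 1_L\in\mathbb R^{p_z}$ for the indicator of the first $L$ instruments. Set

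$$\gamma=\frac{\mu}{\sqrt{L-2k}}\,\mathbf 1_L,\qquad u_S=\mathbf 1_L-3\cdot\mathbf 1_S,\qquad s_0=\lfloor s/2\rfloor,$$

where $S\subseteq\{1,\dots,L\}$ has size $0$ or $L/3$. Note that $\|\gamma\|_{(2k)}=\mu$.

Let $Z,Y,\nu,\omega$ be independent standard Gaussians of dimensions $p_z,1,1,p_x$. For $a,b\ge0$, $v=bu_S$, and $\xi\in\{0,1\}^{p_x}$ with $s_0$ ones, define

$$D=Z^\top\gamma+\nu,\qquad X=(aY-v^\top Z)\,\xi+\omega.\tag{15}$$

The case $a=b=0$ is the null $Q_0\in\mathcal P_0(\mu)$, which has $\beta=0$.

LEMMA 3. *Suppose $a^2\le\log p/n$ and $s(a^2+\|v\|^2)\le1/4$. Then (15) is a model in $\mathcal P(\mu)$ with $\pi$ supported on $S$. Its effect $\beta$ depends on $(S,\xi)$ only through $|S|$, and $\beta\ge c\,sa\|v\|/\mu$.*

Let $F$ be the $4n\times(L+1)$ matrix with columns $\mathbf Y,-\mathbf Z_{\cdot1},\dots,-\mathbf Z_{\cdot L}$, and let $h=(a,v_1,\dots,v_L)$. Given $\mathcal O$, the matrix $\mathbf X$ equals $Fh\xi^\top$ plus standard Gaussian noise. Since $L+1\le n$, the event

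$$\mathcal F=\{\|F\|^2\le16n\}$$

has probability at least $1-e^{-n/2}$.

LEMMA 4. *Let $\xi$ be uniform, let $h$ be bounded and independent of $\xi$, and let $\bar h$ be an independent copy of $h$. Fix $\mathcal O$ and put $\Lambda=h^\top F^\top F\bar h$. If*

$$(\mathbb E|\Lambda|^j)^{1/j}\le\tfrac\kappa2\log p\qquad\text{for }1\le j\le d,$$

*then (7) holds. If this holds for all $j$, the conditional $\chi^2$ divergence of the mixture from $Q_0$ is at most $p^{-\kappa/2}$.*

LEMMA 5. *For $0<\varepsilon\le1/2$ and every integer $j\ge1$, there are distributions $G_0,G_1$ on $\mathbb R$ with the following properties. They have atoms of mass at least $1-\varepsilon$ at $0$ and at $\varepsilon e^{-3/2}/\sqrt j$, respectively. Their convolutions with $N(0,1)$ are within $e^{-j}$ in total variation.*

We use two further facts.

*Triple prior.* For $L=3k$, draw $S$ by choosing one uniform index from each of $k$ disjoint triples. Then $\|u_S\|^2=6k$, and $w^\top u_S$ is a sum of independent centred bounded terms. Hoeffding's inequality gives

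$$\|w^\top u_S\|_{\psi_2}\le C\|w\|,\qquad \mathbb E\,e^{w^\top u_S}\le e^{C\|w\|^2}.\tag{16}$$

*Gaussian simulation.* If $\|R\|\le1$ and $G\sim N(x,I)$, then with independent $G'\sim N(0,I)$,

$$RG+(I-RR^\top)^{1/2}G'\sim N(Rx,I).\tag{17}$$

### A.3. *Proof of Theorem 2*

*The term $\rho$.* Use (15) with $L=3k+1$, $S=\varnothing$, and $a^2=\|v\|^2=c\log p/n$. By Lemma 3, these models lie in $\mathcal P_0(\mu)$ and have $\beta\ge c\rho/\mu$.

On $\mathcal F$, $|\Lambda|\le32na^2\le\frac\kappa2\log p$ if $c$ is small. By Lemma 4, the total variation distance from $Q_0$ tends to zero. The test (14) then gives the term $\rho$ in all three parts.

*The remaining terms.* Take $X$ standard Gaussian and independent of everything else. Take $D$ as in (15), and let $Y=Z^\top\Gamma+\epsilon_1$ with independent standard Gaussian $\epsilon_1$.

Let $\mathbf Z_L$ denote the first $L$ columns of $\mathbf Z$. Condition on $\mathbf Z$, on the event $\|\mathbf Z_L\|^2\le16n$, which has probability at least $1-e^{-n/2}$. For a prior on $\Gamma$, the $\chi^2$ divergence from $\Gamma=0$ is $\mathbb E\exp(\Gamma^\top\mathbf Z^\top\mathbf Z\bar\Gamma)-1$. All effects constructed below are at most one, because $\mu\ge\sqrt\rho$.

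(a) Take $L=3k+1$ and $\Gamma=\beta\gamma$ with $\|\Gamma\|=c/\sqrt n$. The divergence is at most $e^{16c^2}-1$, which is small. Since $\|\gamma\|\le\sqrt3\mu$, we have $\beta\ge c/(\sqrt{3n}\,\mu)$.

(b) For $k=0$, use (a). Otherwise take $L=3k$, the triple prior, and $\Gamma=bu_S$ with $b=ck^{-1/4}n^{-1/2}$. Exactly $k$ instruments are invalid, and $\beta=b\sqrt k/\mu$. By (16), the divergence is at most $\exp(Cb^4n^2k)-1$, which is small.

(c) Take $L=3k+1$, $\varepsilon=(1-2\alpha)/8$ and $j=\lceil\log(L/\varepsilon)\rceil$. Under hypothesis $i\in\{0,1\}$, draw $4\sqrt n\,\Gamma_1,\dots,4\sqrt n\,\Gamma_L$ independently from the law $G_i$ of Lemma 5. The atoms correspond to the effects

$$0\qquad\text{and}\qquad\beta_1=\frac{\varepsilon e^{-3/2}\sqrt{k+1}}{4\mu\sqrt{nj}}.$$

By Markov's inequality, more than $k$ instruments are invalid with probability at most $\varepsilon L/(k+1)\le3\varepsilon$.

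By (17) with $R=\mathbf Z_L/(4\sqrt n)$, the outcomes can be simulated from $N(4\sqrt n\,\Gamma,I_L)$. The two mixtures are therefore within $Le^{-j}+e^{-n/2}\le\varepsilon+e^{-n/2}$ in total variation. If $\ell<\beta_1$, the test (14) makes this distance at least $1-2\alpha-6\varepsilon=2\varepsilon$. This is a contradiction for large $n$. ∎

### A.4. *Proof of Theorem 3*

Use (15) with $L=3k$, the triple prior, and

$$a^2=\frac{c\log p}n,\qquad b^2=c\min\Big\{\frac{\log p}{n\sqrt{kd}},\ \frac1{sk}\Big\}.$$

For small $c$, Lemma 3 applies. Since $\|v\|^2=6kb^2$ and $d\le k$, it gives

$$\beta_1\ge\frac c\mu\min\{(k/d)^{1/4}\rho,\sqrt\rho\}\ge\frac{cB_d}\mu.$$

On $\mathcal F$ we have $\|F^\top F\|\le16n$. Expand $\Lambda$ into its constant, linear and bilinear parts in $(v,\bar v)$. Apply (16) to each, conditioning on $\bar v$ for the last. For $j\le d\le k$,

$$(\mathbb E|\Lambda|^j)^{1/j}\le Cn\big(a^2+ab\sqrt d+b^2\sqrt{kd}\big)\le Cn\big(a^2+b^2\sqrt{kd}\big)\le\frac\kappa2\log p,$$

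provided $c$ is small. Lemma 4 completes the proof. ∎

### A.5. *Proof of Theorem 4*

Suppose such an interval exists, and let $\ell$ be its length. By Theorem 2, the first term of $r_{\log p}$, or of $r^0_{\log p}$ as appropriate, is eventually at most $B_{\log p}$. Hence

$$\ell\le\frac{2B_{\log p}}{\mu\log^4p}.\tag{18}$$

Let $q=3^j$ lie in $[\sqrt k\log p,\,3\sqrt k\log p)$. Put $K=\lfloor k/(q-1)\rfloor$ and $L=3K(q-1)$. For large $n$, $2.5k\le L\le3k$. Also $K/q\asymp\log^{-2}p$, so by (6) these parameters satisfy the conditions of (BPC). We map an instance of (BPC) to IV data in three steps.

*Step 1: Gaussian entries.* This step follows Ma and Wu [2015]. Let $\varphi$ be the standard normal density and $\lambda=1/(10\sqrt{\log p})$. Let $f_1$ be the $N(\lambda,1)$ density conditioned on $\{y:\varphi(y-\lambda)\le1.5\varphi(y)\}$.

The excluded set has $N(\lambda,1)$ probability at most $p^{-8}$. So $f_1\le2\varphi$, and $f_0=2\varphi-f_1$ is a density. Both densities can be sampled by rejection from $\varphi$. Replace each bit $i$ by a draw from $f_i$, and call the resulting matrix $G$.

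Under the null, $G$ is standard Gaussian. Under the alternative, it is within total variation $p^{-6}$ of $\lambda x\xi^\top$ plus standard Gaussian noise. Here $x$ and $\xi$ indicate the planted rows and columns.

*Step 2: Rotation.* We use the finite geometry rotation of Brennan and Bresler [2020]. Index the rows of a matrix $H$ by $(w,z)\in(\mathbb F_3^j\setminus\{0\})\times\mathbb F_3$ and its columns by $y\in\mathbb F_3^j$. Set

$$H_{(w,z),y}=1-3\cdot\mathbf 1\{w\cdot y=z\}.$$

One third of the entries of each column equal $-2$, and the rest equal $1$. Summing over $z$ gives

$$(H^\top H)_{yy'}=\sum_{w\ne0}\big(9\cdot\mathbf 1\{w\cdot(y-y')=0\}-3\big),\qquad\text{so}\qquad H^\top H=6(qI-\mathbf 1\mathbf 1^\top).$$

Put $\vartheta=\min\{1,\lambda^{-1}\sqrt{n/(sK)}\}$. Let $R_0$ have first row $\mathbf 1^\top/\sqrt{Kq}$, followed by a block diagonal matrix with $K$ blocks equal to $\vartheta H/\sqrt{6q}$. Since $H\mathbf 1=0$, we have $\|R_0\|\le1$. Moreover, for some $S$ of size $L/3$,

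$$R_0x=\big(\sqrt{K/q},\ \vartheta u_S/\sqrt{6q}\big).$$

*Step 3: IV data.* Generate $\mathcal O$ from $Q_0$. On $\mathcal F$, apply (17) to each column of $G$ with $R=FR_0/(4\sqrt n)$, and call the result $\mathbf X$. Off $\mathcal F$, take $\mathbf X$ to be standard Gaussian.

The null maps to $Q_0$. Up to total variation $o(1)$, the alternative maps to a mixture of models (15) with $h=\lambda R_0x/(4\sqrt n)$. For these models,

$$a=\frac{\lambda\sqrt{K/q}}{4\sqrt n}\asymp\frac1{\sqrt n\,\log^{3/2}p},\qquad \|v\|=\frac{\vartheta\lambda}{4}\sqrt{\frac{K(q-1)}{nq}}\asymp\min\Big\{\frac{k^{1/4}}{\sqrt n\log p},\frac1{\sqrt s}\Big\}.$$

We have $a^2\le\log p/n$ and $s(a^2+\|v\|^2)\le1/8$. Lemma 3 therefore gives

$$\beta\ge\frac c\mu\min\Big\{\frac{k^{1/4}s}{n\log^{5/2}p},\ \frac{\sqrt{s/n}}{\log^{3/2}p}\Big\}\ge\frac{cB_{\log p}}{\mu\log^{13/4}p}.$$

By (18), this eventually exceeds $\ell$. The test (14) then solves the planted clique problem in polynomial time with total error at most $2\alpha+o(1)$. This contradicts (BPC). ∎

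## B. Supplementary Materials: Proofs of Extra Lemmas

### B.1. *Proof of Lemma 1*

If $m=p_z$, the two trimmed norms are equal. Otherwise $m=4k+1$.

The entries $\|\tilde\gamma_{G_i}\|$ of $E\tilde\theta_2$ are nonincreasing in $i$. Hence $\|E\tilde\theta_2\|_{(2k)}^2=\sum_{i>2k}\|\tilde\gamma_{G_i}\|^2$.

Cut the sorted positions $2k+1,2k+2,\dots$ into consecutive windows of length $4k+1$, padding with zeros. In each window, the first $2k+1$ positions belong to groups with $i>2k$. They hold the window's largest entries, and so at least half of its squared norm. Summing over windows proves the claim. ∎

### B.2. *Proof of Lemma 2*

*Feasibility.* Condition on $E$. Let $U_i=E\Sigma^{-1}W_i$ and $A=n^{-1}(U_1,\dots,U_n)$. The vectors $U_i$ are sub-Gaussian with bounded norm, and $m\le n$. Standard net arguments give

$$\|A\|\le C/\sqrt n,\qquad\max_i\|U_i\|^2\le K_0:=C(m+\log p),$$

with probability at least $1-C/p-Ce^{-cn}$.

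The matrices $\Xi_i=U_iW_i^\top-E$ are centred, and $A\mathbf W-E=n^{-1}\sum_i\Xi_i$. Also $\Xi_i^\top\Xi_i\preceq2K_0W_iW_i^\top+2I$. With $\hat\Sigma=\mathbf W^\top\mathbf W/n$, it follows that

$$(A\mathbf W-E)^\top(A\mathbf W-E)\preceq\frac{2K_0M+2}nI+N,$$

where

$$N=\frac1{n^2}\sum_{i\ne j}\Xi_i^\top\Xi_j+\frac{2K_0}n(\hat\Sigma-\Sigma).$$

It remains to bound the small principal submatrices of $N$. Fix a unit vector $x$ and put $z=10t\log p$. By (3), $m+z\le n$. The vectors $\zeta_i=\Xi_ix$ are independent and centred, and their unit projections have bounded sub-exponential norm.

Let $(\bar\zeta_i)$ be an independent copy of $(\zeta_i)$, and let $V_i=\sum_{j\ne i}\bar\zeta_j$. Bernstein's inequality on a net of size $5^m$ gives

$$\max_i\|V_i\|\le C\sqrt{n(m+z)}$$

with probability at least $1-2ne^{-z}$. Given the copy, a second application gives

$$\Big|\sum_i\zeta_i^\top V_i\Big|\le C\sqrt{nz}\,\max_i\|V_i\|$$

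with probability at least $1-2e^{-z}$.

The decoupling inequality of de la Peña and Montgomery-Smith [1995] states that, for all $y>0$,

$$P\Big(\Big|\sum_{i\ne j}\zeta_i^\top\zeta_j\Big|>y\Big)\le C\,P\Big(C\Big|\sum_{i\ne j}\zeta_i^\top\bar\zeta_j\Big|>y\Big).$$

In addition, $|x^\top(\hat\Sigma-\Sigma)x|\le C\sqrt{z/n}$ with probability at least $1-2e^{-z}$, and $K_0\le C(m+z)$. Since $m+z\le n$, these bounds combine to give

$$|x^\top Nx|\le C\sqrt{z(m+z)}/n\le C\eta$$

with probability at least $1-Cne^{-z}$.

Take a union bound over $1/4$-nets of the unit spheres on all supports of size $2t$. These nets contain at most $(9p)^{2t}$ points in total. Hence $\max_T\|N_{T,T}\|\le C\eta$ with probability at least $1-C/p$.

*Bias bound.* Split a $4s$-sparse $\delta$ into at most $5s/t$ disjoint pieces $\delta_i$, each $t$-sparse. By (5),

$$\delta^\top N\delta\le C_1\eta\Big(\sum_i\|\delta_i\|\Big)^2\le\frac{5C_1s\eta}t\|\delta\|^2=5C_1\rho\sqrt{1+\frac m{t\log p}}\ \|\delta\|^2.$$

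Either $t\log p\ge d/2$ or $t=s$. In both cases $1+m/(t\log p)\le C(1+k/d)$. Finally $(m+\log p)/n\le C\rho$. Substituting into the last constraint of (5) proves the bound. ∎

### B.3. *Proof of Lemma 3*

For a unit vector $w=(w_z,w_x)$,

$$w^\top W=w_z^\top Z+w_x^\top\omega+(w_x^\top\xi)(aY-v^\top Z).$$

The last term has standard deviation at most $1/2$. So $W$ is Gaussian with eigenvalues in $[1/4,9/4]$, and (R1) holds.

Given $Z$, we observe $X+\xi v^\top Z=a\xi Y+\omega$. With $\tau=s_0a/(1+s_0a^2)$, Gaussian conditioning gives

$$\mathbb E(Y\mid W)=\tau v^\top Z+(\tau/s_0)\,\xi^\top X,\qquad\mathbb E(D\mid W)=\gamma^\top Z.$$

Both residuals are Gaussian, independent of $W$, and have variance at most one. Thus (2) holds with

$$\beta=\frac{\tau b\sqrt{L-2k}}\mu,\qquad\pi=-3\tau b\,\mathbf 1_S,\qquad\phi=\frac\tau{s_0}\xi,\qquad\psi=0.$$

Conditions (R3) and (IN) follow from (6) and $|S|\le k$.

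We have $\tau\in[\frac45s_0a,\,s_0a]$, $L-2k\ge L/5$ and $Lb^2\le\|v\|^2\le2Lb^2$. These give the lower bound on $\beta$. They also give $\beta\le sa\|v\|/\mu\le\sqrt\rho/\mu\le1$, so (R2) holds. ∎

### B.4. *Proof of Lemma 4*

Consider a Gaussian shift with bounded random mean $\Theta$. The projection of its likelihood ratio onto polynomials of degree at most $d$ has squared norm

$$\sum_{j\le d}\mathbb E\langle\Theta,\bar\Theta\rangle^j/j!,$$

and $d=\infty$ gives $1+\chi^2$ [Kunisky et al., 2019].

Here $\langle\Theta,\bar\Theta\rangle=\Lambda\,\xi^\top\bar\xi$, and the two factors are independent. The overlap $\xi^\top\bar\xi$ is hypergeometric, so its moment generating function is bounded by the binomial one [Hoeffding, 1963]. The squared norm is therefore at most

$$\mathbb E\exp\Big(\frac\kappa2\log p\cdot\xi^\top\bar\xi\Big)\le\exp\big(s_0^2p^{\kappa/2}/p_x\big)\le1+p^{-\kappa/2}.$$

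Subtract the constant term and apply the Cauchy–Schwarz inequality to obtain (7). ∎

### B.5. *Proof of Lemma 5*

This is a moment matching argument, as in Cai and Low [2011] and Kotekal and Gao [2025].

For a polynomial $f$ of degree at most $j$, Bernstein's derivative inequality gives $|f'|\le2j\sup_{[-1,1]}|f|$ on $[-1/2,1/2]$. Hence the functional $f\mapsto f(\varepsilon/j)-f(0)$ has norm at most $2\varepsilon$. By the Hahn–Banach theorem, it is represented by a signed measure $\sigma$ on $[-1,1]$ of total variation at most $2\varepsilon$.

Taking $f=1$ shows that $\sigma^+$ and $\sigma^-$ have the same mass $w\le\varepsilon$. The probability measures

$$\frac{\delta_0+\sigma^+}{1+w}\qquad\text{and}\qquad\frac{\delta_{\varepsilon/j}+\sigma^-}{1+w}$$

therefore share their first $j$ moments. Dilate them by $\sqrt{j/e^3}$ to obtain $G_0$ and $G_1$.

Let $f_0,f_1$ be the densities of their convolutions with $N(0,1)$. The Hermite expansion gives

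$$\int\frac{(f_0-f_1)^2}\varphi\le4\sum_{i>j}\frac{(j/e^3)^i}{i!}\le4\sum_{i>j}e^{-2i}\le e^{-2j}.$$

The Cauchy–Schwarz inequality completes the proof. ∎
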